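\documentclass[prd,onecolumn,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gb}{\bar\gamma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Equilibrium sets in quintom cosmologies: exact normal form and global past dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For quintom cosmologies with an exponential potential and matter, the normal form at the hyperbolae of massless scalar field solutions is known to third order, locally and away from resonances. We obtain it to all orders. The normalizing series converges, needs no non-resonance condition, and extends to an analytic conjugacy on the whole basin of the sources. We then prove that almost every expanding solution either starts at a single point of the equilibrium set or comes from a single regular bounce. The first result holds for any number of canonical and phantom fields, fluids and positive exponential terms. The second holds when the exponents lie in an affine hyperplane, and can fail otherwise. For the two-field model with one exponential we find the past and the future of every solution with matter. The unbounded orbits previously attributed to sources at infinity turn out to be bounces, apart from a set of measure zero. For $m^2-n^2\le1$, bounces and big bangs are separated by the graph of a convex function.
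\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe was discovered with distant supernovae \cite{obs}, and its cause is still unknown. Recent measurements of baryon acoustic oscillations, combined with other data, have renewed the interest in a dark energy whose equation of state passes through $w=-1$ \cite{DESI}. A simple field theory with this property is the quintom, made of one canonical and one phantom scalar field \cite{quintom}. Quintom matter can also replace the initial singularity by a bounce \cite{bounce}. It is therefore natural to ask which of the two beginnings a given solution has, and whether there are others.

Phase spaces of quintom models with exponential potentials were studied in \cite{Guo} for uncoupled fields, in \cite{Zhang} with an added interaction, and in \cite{LL} for $V=V_0e^{-\sqrt6(m\phi+n\varphi)}$. The last model has two hyperbolae $C_\pm$ of critical points, which represent massless scalar field cosmologies. Leon, Cardenas and Morales \cite{LCM} computed the normal form at $C_-$ to third order, assuming $m\ge n$ and a non-integer eigenvalue. They concluded that an open set of orbits starts at $C_-$, and they reported further sources at infinity. The higher coefficients and the global past dynamics were left undetermined.

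The later study \cite{LPM} adds curvature, compact variables, and monotone functions that confine the limit sets of bounded orbits. It retains the third order normal form and its hypotheses. Dominant balances of the same system are examined in \cite{TSJ}, and related models with a curved field space in \cite{LCPTY}. Without matter, a single exponential can be integrated exactly, and both singular and bouncing solutions are known \cite{AIM,CFLR}. With matter and one canonical field, the global dynamics was established in \cite{ALU}.

Our method uses two known ideas. In harmonic time, exponential cosmologies become Toda-like systems with an indefinite kinetic energy \cite{IM}. For mechanical systems whose force stays in a convex cone, the asymptotic velocity exists and can serve as a normal coordinate \cite{GZ,MNO}. The theorems of \cite{GZ,MNO} concern a positive kinetic energy and do not apply here. Series expansions about a kinetic singularity of one canonical field appear in \cite{HLH}, and homogeneous solutions with one such field are parametrized by their singularity data in \cite{Ringstrom}.

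In this paper we prove three results.
\begin{enumerate}
\item On the whole basin of the sources in the equilibrium set, the flow is analytically conjugate to a family of linear flows (Theorem \ref{NF}). This gives every coefficient left open in \cite{LCM,LPM}.
\item Outside a closed set of measure zero, every orbit either lies in this basin or bounces (Theorem \ref{generic}). This covers the models of \cite{Guo,LL}, and that of \cite{Zhang} with positive coupling.
\item For the model of \cite{LL,LCM} we classify all orbits with matter, bounded or not (Theorem \ref{class}). For $m^2-n^2\le1$ we also describe the surface that separates the two generic behaviors (Proposition \ref{graph}).
\end{enumerate}

Section \ref{model} defines the model, and section \ref{flat} collects its basic global properties. The normal form is constructed in section \ref{normal}, and the generic past is determined in section \ref{global}. Section \ref{infinity} treats the unbounded and the exceptional orbits. We conclude in section \ref{conclusions}. An elementary volume estimate is proved in the appendix.

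\section{The quintom model}\label{model}

Consider a flat FRW universe with scale factor $a$ and Hubble rate $H$, in units $8\pi G=1$. It contains $d\ge2$ scalar fields $\boldsymbol\phi\in\R^d$ with kinetic energy $\frac12\ip{\dot{\boldsymbol\phi}}{\dot{\boldsymbol\phi}}$, where $\ip\cdot\cdot$ is a constant nondegenerate symmetric form of any signature. The rest of the energy is a finite sum of positive terms $\rho_1,\dots,\rho_M$. To each term we attach a number $\beta_i$ and a vector $k_i\in\R^d$:
\begin{itemize}
\item a \emph{potential term} is $\rho_i=V_{0i}e^{-\sqrt6\ip{k_i}{\boldsymbol\phi}}$, and has $\beta_i=1$;
\item a \emph{fluid} is $\rho_i\propto a^{-3\gamma_i}$ with $0<\gamma_i<2$, and has $\beta_i=1-\gamma_i/2$ and $k_i=0$.
\end{itemize}
We assume that there is at least one term of each kind. Negative spatial curvature may be included as a fluid with $\gamma_i=2/3$. The field equations are
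\be\label{field}
3H^2=\tfrac12\ip{\dot{\boldsymbol\phi}}{\dot{\boldsymbol\phi}}+\sum_i\rho_i,\qquad
\dot H+3H^2=\sum_i\beta_i\rho_i,\qquad
\ddot{\boldsymbol\phi}+3H\dot{\boldsymbol\phi}=\sqrt6\sum_ik_i\rho_i .
\ee

For $H>0$ put $x=\dot{\boldsymbol\phi}/(\sqrt6H)$ and $\Omega_i=\rho_i/(3H^2)$, and let a prime stand for $d/d\tau$, with $\tau=\ln a^3$. Then
\be\label{sys}
x'=\sum_ik_i\Omega_i-Sx,\qquad \Omega_i'=2\big(\lambda_i(x)-S\big)\Omega_i,
\ee
where
\be
S=\sum_i\beta_i\Omega_i,\qquad \lambda_i(x)=\beta_i-\ip{k_i}{x}.
\ee
The function $\mathcal G=\ip xx+\sum_i\Omega_i-1$ obeys $\mathcal G'=-2S\mathcal G$. The phase space is $\Gamma=\{\mathcal G=0,\ \Omega_i\ge0\}$. We write $\Gamma^\circ$ for its interior, where all $\Omega_i>0$.

By the \emph{two-field model} we mean that of \cite{LL,LCM}, with one fluid of any index $0<\gamma<2$. In this case
\be
\ip xx=x_\phi^2-x_\varphi^2,\qquad k_1=k=(m,-n),\qquad m,n>0,\qquad \Omega_1=y^2,\qquad\Omega_2=\Omega,
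\ee
and we use the notation
\be
\delta=\ip kk=m^2-n^2,\qquad X=\ip kx=mx_\phi+nx_\varphi,\qquad \gb=\gamma/2,\qquad\beta=1-\gb .
\ee
For dust, $\beta=1/2$ and (\ref{sys}) is the system studied in \cite{LCM}.

Throughout, $|\cdot|$ is a Euclidean norm, and $\kappa$ denotes a positive constant that may depend on the solution.

\section{Some global results for the flat FRW case}\label{flat}

\subsection{Linear analysis of the equilibrium set}

Every point of $C=\{x=\xi,\ \ip\xi\xi=1,\ \text{all }\Omega_i=0\}$ is critical. Its eigenvalues are the numbers $2\lambda_i(\xi)$, together with $d-1$ zeros along $C$. The part of $C$ that consists of sources is
\be
\Sigma=\{\xi\in C:\ \lambda_i(\xi)>0\ \text{for all } i\}.
\ee

In the two-field model $C=C_+\cup C_-$, with $\xi=(\pm\cosh\theta,\sinh\theta)$. There $\lambda_2=\beta$, while $\lambda_1$ equals
\be\label{lam}
\lambda^\pm(\theta)=1\mp m\cosh\theta-n\sinh\theta .
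\ee
Since $\lambda^-(0)>0$, the set $\Sigma$ is never empty. If $\delta\ge1$ then $m\cosh\theta\pm n\sinh\theta\ge\sqrt\delta\geq1$, so $\Sigma=C_-$. If $\delta<1$ then $\Sigma$ also meets $C_+$. The isolated critical points $(x,y^2,\Omega)$ are \cite{LL,LPM}
\be
O=(0,0,1),\qquad P=(k,1-\delta,0)\ \ (\delta<1),\qquad
T=\Big(\frac{\gb k}{\delta},\frac{\beta\gb}{\delta},1-\frac{\gb}{\delta}\Big)\ \ (\delta>\gb).
\ee

\subsection{Regular variables and the three kinds of past}

The variables of (\ref{sys}) break down at $H=0$. We therefore introduce the harmonic time $ds=dt/a^3$ and the quantities
\be
\bQ=(\tau,\Phi)=\big(\ln a^3,\sqrt{3/2}\,\boldsymbol\phi\big),\qquad
\bu=(p,\pi)=\frac{d\bQ}{ds},\qquad A_i=3a^6\rho_i .
\ee
Thus $p=d(a^3)/dt$, $\pi=px$ and $A_i=p^2\Omega_i$. Let $\bw_i=(\beta_i,k_i)$ and $[\bu,\tilde\bu]=p\tilde p-\ip\pi{\tilde\pi}$. Then $A_i=c_ie^{2[\bw_i,\bQ]}$ with constants $c_i$, and (\ref{field}) becomes
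\be\label{toda}
\frac{d\bu}{ds}=\sum_iA_i\bw_i,\qquad \frac{dA_i}{ds}=2[\bw_i,\bu]A_i,\qquad [\bu,\bu]=\sum_iA_i .
\ee
With $K=\max_i|k_i|$ we have the cone inequality
\be\label{cone}
|d\pi/ds|\le K\,dp/ds .
\ee
Since $p$ increases, a solution has at most one bounce and never recollapses. Initial data are given at $s=\tau=0$ and carry the subscript $0$.

\begin{prop}\label{three}
(i) Every orbit in $\Gamma$ is bounded, and hence complete, towards the future.

(ii) Towards the past, a solution with data in $\Gamma^\circ$ either reaches a regular bounce ($p=0$, $dp/ds>0$) at finite $s$, or exists with $p>0$ for all $s\le0$. In the second case, as $s\to-\infty$,
\be\label{limits}
\bu\to\bu_-=(p_-,\pi_-),\qquad A_i\to0,\qquad[\bu_-,\bu_-]=0,\qquad r_i^-:=[\bw_i,\bu_-]\ge0 .
\ee
Moreover, every fluid then has $\Omega_i<1$ at all times, and $a\to0$ at a finite cosmic time $t_*$.

(iii) An orbit in $\Gamma^\circ$ tends to a point of $\Sigma$ as $\tau\to-\infty$ if and only if it does not bounce and all $r_i^->0$. In that case $a^3\sim p_-(t-t_*)$.
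\end{prop}

Proof. (i) For $s\ge0$, (\ref{cone}) gives $|\pi|\le|\pi_0|+K(p-p_0)$, so $|x|\le\max(|x_0|,K)$. The constraint then bounds the $\Omega_i$.

(ii) Follow the solution backwards while $p>0$. By (\ref{cone}), the total variation of $\bu$ is at most $(1+K)p_0$. Hence $\bu$ and $\sum A_i=[\bu,\bu]$ are bounded, and the solution continues until $p=0$ or for all $s\le0$. In the second case $\bu$ converges. The sum $\sum A_i$ converges and is integrable, so it tends to zero. If $r_i^-$ were negative, $A_i$ would diverge. This proves (\ref{limits}).

For a fluid, $A_i=c_ie^{2\beta_i\tau}$, so $\tau\to-\infty$. Also
\[
\frac{d}{ds}(p^2-A_i)=2p\sum_{j\ne i}\beta_jA_j>0,
\]
and $p^2-A_i\to p_-^2\ge0$. Therefore $p^2>A_i$. This reads $d(a^3)/dt>\sqrt{c_i}\,(a^3)^{\beta_i}$ with $\beta_i<1$, so $a$ vanishes at a finite $t$.

(iii) For a fluid, $r_i^-=\beta_ip_-$. If all $r_i^->0$, then $p_->0$ and $x\to\xi=\pi_-/p_-$, with $\lambda_i(\xi)=r_i^-/p_->0$. Conversely, if the orbit tends to $\xi\in\Sigma$, the $\Omega_i$ decay exponentially in $\tau$. Then $(\ln p)'=S$ is integrable, so $p_->0$ and $r_i^-=p_-\lambda_i(\xi)>0$. $\blacksquare$

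Accordingly, $\Gamma^\circ$ is the disjoint union of three invariant sets:
\begin{itemize}
\item $\mathcal B$, the orbits that bounce;
\item $\mathcal S$, the orbits that start at a point of $\Sigma$;
\item $\mathcal E$, the \emph{exceptional} orbits, which do not bounce and have some $r_i^-=0$.
\end{itemize}
The set $\mathcal B$ is open, because $p$ crosses zero transversally. At a bounce $\ip\pi\pi=-\sum A_i$, so $\mathcal B$ is nonempty exactly when there is a phantom field.

\subsection{Late time attractors of the two-field model}

The remote past of a bouncing solution is the time reverse of the future of an expanding one, so we need the latter as well. For the two-field model write $A=A_1$, $B=A_2$ and $r=[\bw_1,\bu]=p(1-X)$. Equations (\ref{toda}) give the closed system
\be\label{red}
\frac{dp}{ds}=A+\beta B,\qquad\frac{dr}{ds}=(1-\delta)A+\beta B,\qquad\frac{dA}{ds}=2rA,\qquad\frac{dB}{ds}=2\beta pB .
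\ee
The momentum $J=n\pi_\phi+m\pi_\varphi$ is conserved, and
\be\label{J}
J^2=\ip k\pi^2-\delta\ip\pi\pi=(p-r)^2-\delta(p^2-A-B).
\ee

\begin{prop}\label{future}
In the two-field model, as $\tau\to+\infty$, every orbit in $\Gamma^\circ$ tends to $P$ if $\delta\le\gb$, and to $T$ if $\delta>\gb$.
\end{prop}

Proof. Since $p^2-B$ increases and $B\propto e^{2\beta\tau}$, we have $1/p=O(e^{-\beta\tau})$. Furthermore
\be\label{mu}
x=\frac{\pi_0}{p}+\mu k,\qquad \mu=\frac1p\int_0^sA\,ds\in[0,1).
\ee

Let $\delta\le\gb$. The function $G=r-\beta p=p(\gb-X)$ satisfies
\be\label{G}
\frac{dG}{ds}=(\gb-\delta)A+\beta\gb B,\qquad \Big(\ln\frac AB\Big)'=\frac{2G}{p}.
\ee
Thus $G$ increases, and $A/B$ is eventually monotone. If $A/B$ were bounded, we would have $dG/dp\ge\kappa$. Then $\liminf G/p>0$, and $A/B$ would diverge. Hence $A/B\to\infty$. It follows that $\Omega\to0$ and, by l'H\^opital's rule, that $\mu\to1$. The orbit tends to $P$.

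Let $\delta>\gb$. We use a function of the type known to be monotone for one field \cite{ALU}:
\be
Z=\frac{y^{2\vartheta}\Omega^{1-\vartheta}}{L^2},\qquad L=1-\frac{\gb X}{\delta},\qquad\vartheta=\frac{\beta\gb}{\delta-\gb^2}\in(0,1).
\ee
From $X'=\delta y^2-SX$ one finds $(\ln Z)'=2(\beta+\vartheta\gb)L-2\beta(y^2+\Omega)/L$. By (\ref{J}), $y^2+\Omega=1-(X^2-J^2/p^2)/\delta$. Therefore
\be\label{Z}
(\ln Z)'=\frac2L\left[\frac{\vartheta}{\gb}(X-\gb)^2-\frac{\beta J^2}{\delta p^2}\right].
\ee
By (\ref{mu}), $L$ is bounded and $\liminf L\ge\beta$, so $Z$ is eventually bounded above. The last term in (\ref{Z}) is integrable. Hence $(X-\gb)^2$ is integrable too. Since $X'$ and $X''$ are bounded, $X\to\gb$ and $X'\to0$. This gives $x\to\gb k/\delta$, together with
\[
(\delta-\gb)y^2-\beta\gb\,\Omega\to0,\qquad y^2+\Omega\to1-\gb^2/\delta .
\]
These limits determine the point $T$. $\blacksquare$

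\section{Normal form to all orders}\label{normal}

We return to the general model. Let $\widehat{\mathcal S}$ be the set of points of $\Gamma$ whose orbits tend to a point of $\Sigma$ as $\tau\to-\infty$, so that $\mathcal S=\widehat{\mathcal S}\cap\Gamma^\circ$.

\begin{thm}\label{NF}
The set $\widehat{\mathcal S}$ is open in $\Gamma$. There is a real analytic diffeomorphism $\Theta:\Sigma\times[0,\infty)^M\to\widehat{\mathcal S}$ that takes the system
\be\label{nf}
\xi'=0,\qquad z_i'=2\lambda_i(\xi)z_i
\ee
into (\ref{sys}). Near $z=0$ it has the form
\be\label{ansatz}
x=\xi+h(\xi,z),\qquad\Omega_i=z_ie^{2g_i(\xi,z)},
\ee
where $h$ and $g_i$ are convergent power series in $z$ without constant term.
\end{thm}

Proof. \textbf{First step: the formal series.} Let $D=2\sum_i\lambda_i(\xi)z_i\,\partial/\partial z_i$. The map (\ref{ansatz}) takes (\ref{nf}) into (\ref{sys}) if
\be\label{hom}
Dh=\sum_j\big(k_j-\beta_j(\xi+h)\big)z_je^{2g_j},\qquad
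Dg_i=-\ip{k_i}h-\sum_j\beta_jz_je^{2g_j}.
\ee
Write $\{F\}_\nu$ for the coefficient of $z^\nu$ in $F$, and $\nu\cdot\lambda=\sum_i\nu_i\lambda_i(\xi)$. For $\nu\ne0$, equations (\ref{hom}) read
\be\label{rec}
\{h\}_\nu=\frac{\big\{\sum_j(k_j-\beta_j(\xi+h))z_je^{2g_j}\big\}_\nu}{2\,\nu\cdot\lambda},\qquad
\{g_i\}_\nu=-\frac{\ip{k_i}{\{h\}_\nu}+\big\{\sum_j\beta_jz_je^{2g_j}\big\}_\nu}{2\,\nu\cdot\lambda}.
\ee
The sums over $j$ involve only coefficients of lower order, so the series exist and are unique. Because the $\Omega_i$ were transformed multiplicatively, the divisors are $\nu\cdot\lambda>0$ instead of the usual $\nu\cdot\lambda-\lambda_i$. This is why resonances play no role.

\textbf{Second step: convergence.} Fix $\xi_*\in\Sigma$. Choose a ball $\mathcal U\subset\mathbb C^d$ centered at $\xi_*$ on which ${\rm Re}\,\lambda_i\ge\lambda_*>0$ for all $i$. Let $\mathcal H$ be the space of bounded holomorphic functions on $\mathcal U\times\{\max|z_i|<\epsilon\}$ that vanish at $z=0$, with the supremum norm. By the Schwarz lemma, $|F(\xi,z)|\le\|F\|\max|z_i|/\epsilon$ for $F\in\mathcal H$. Hence
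\be
(\mathcal IF)(\xi,z)=\int_{-\infty}^0F\big(\xi,e^{2\lambda_1(\xi)\sigma}z_1,\dots,e^{2\lambda_M(\xi)\sigma}z_M\big)\,d\sigma
\ee
defines an operator on $\mathcal H$ with $D\mathcal IF=F$ and norm at most $1/(2\lambda_*)$, whatever the value of $\epsilon$. Consider the map $(h,g)\mapsto(\tilde h,\tilde g)$ given by
\[
\tilde h=\mathcal I\sum_j\big(k_j-\beta_j(\xi+h)\big)z_je^{2g_j},\qquad
\tilde g_i=-\mathcal I\Big(\ip{k_i}{\tilde h}+\sum_j\beta_jz_je^{2g_j}\Big).
\]
Note that the second formula contains the new function $\tilde h$. Each sum carries a factor $z_j$, so on the closed unit ball of $\mathcal H^{d+M}$ both the size and the Lipschitz constant of this map are $O(\epsilon)$. For small $\epsilon$ it is a contraction, and its fixed point solves (\ref{hom}). The Taylor coefficients of the fixed point are given by (\ref{rec}). Therefore it is real for real arguments, and the solutions obtained from different $\xi_*$ agree.

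The Jacobian matrix of (\ref{ansatz}) at $z=0$ is triangular with unit diagonal. Thus (\ref{ansatz}) is a local diffeomorphism of $\R^{d+M}$ there, and $\Omega_i$ has the sign of $z_i$. Along the image of an orbit of (\ref{nf}), $S$ is integrable at $\tau=-\infty$ and $\mathcal G\to\ip\xi\xi-1$. Since $\mathcal G'=-2S\mathcal G$, the constraint $\mathcal G=0$ holds if and only if $\ip\xi\xi=1$. We have obtained a conjugacy $\Theta$ that maps a neighborhood of each point $(\xi_*,0)$ in $\Sigma\times[0,\infty)^M$ diffeomorphically onto a neighborhood of that point in $\Gamma$.

\textbf{Third step: extension to the whole basin.} Let $\Xi_\tau$ be the flow of (\ref{sys}). By Proposition \ref{three}(i) it is defined on $\Gamma$ for all $\tau\ge0$. For arbitrary $z\in[0,\infty)^M$ set
\[
\Theta(\xi,z)=\Xi_\tau\,\Theta\big(\xi,e^{-2\lambda_1(\xi)\tau}z_1,\dots,e^{-2\lambda_M(\xi)\tau}z_M\big),
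\]
with $\tau$ large. By the local conjugacy, the result does not depend on $\tau$. It is an analytic local diffeomorphism that conjugates the two flows, and its image is open.

The orbit through $\Theta(\xi,z)$ tends to $\xi$ in the past. Two points with the same image therefore have the same $\xi$. Flowing both backwards into the neighborhood of $(\xi,0)$ where $\Theta$ is injective, we see that they coincide. Finally, any orbit that tends to $\xi\in\Sigma$ enters the image of that neighborhood. So the image of $\Theta$ is $\widehat{\mathcal S}$. $\blacksquare$

\subsection{Explicit case: all coefficients for $C_\pm$}

\begin{prop}\label{explicit}
In the two-field model, take any point $\theta_*$ of $C_\pm$ with $\lambda^\pm(\theta_*)>0$. In a neighborhood of it in the space $(x_\phi,x_\varphi,y)$ there are analytic coordinates in which the system is exactly
\be\label{exact}
y_1'=0,\qquad y_2'=(2-\gamma)y_2,\qquad y_3'=\lambda^\pm(\theta_*+y_1)\,y_3 .
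\ee
\end{prop}

Proof. In (\ref{ansatz}), which is valid for small $z$ of either sign, put $\theta=\theta_*+y_1$, $z_2=y_2$ and $z_1=y_3^2$, and take $y=y_3e^{g_1}$. The map $(y_1,y_2,y_3)\mapsto(x_\varphi,\Omega,y)$ has Jacobian determinant $\cosh\theta_*$ at the origin. The variables $(x_\varphi,\Omega,y)$ are local coordinates, because $\partial\Omega/\partial x_\phi=-2x_\phi\ne0$. $\blacksquare$

For dust, the expansion of \cite{LCM,LPM} is
\[
y_1'=\sum_{j\ge2}a_jy_1^j,\qquad y_2'=y_2\Big(1+\sum_{j\ge2}b_jy_1^{j-1}\Big),\qquad y_3'=y_3\Big(\lambda^\pm(\theta_*)+\sum_{j\ge2}c_jy_1^{j-1}\Big).
\]
Comparison with (\ref{exact}) gives, for every $j\ge2$,
\be
a_j=b_j=0,\qquad (j-1)!\,c_j=\begin{cases}\mp m\sinh\theta_*-n\cosh\theta_*,&j\text{ even},\\ \mp m\cosh\theta_*-n\sinh\theta_*,&j\text{ odd}.\end{cases}
\ee
These $c_j$ depend on the coordinate chosen along the hyperbola. The coordinate $\zeta$ used in \cite{LCM} satisfies $\sinh\theta=x_*+\zeta+x_*\zeta^2/(2+2x_*^2)+O(\zeta^4)$, with $x_*=\sinh\theta_*$. In terms of it,
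\[
\lambda^-=\lambda^-(\theta_*)+\Big(\frac{mx_*}{\sqrt{1+x_*^2}}-n\Big)\zeta+\Big(\frac{m}{2\sqrt{1+x_*^2}}-\frac{nx_*}{2(1+x_*^2)}\Big)\zeta^2+O(\zeta^3),
\]
which reproduces the two coefficients computed there.

\subsection{Unstable and center manifolds}

In (\ref{exact}) the center manifold $y_2=y_3=0$ is the hyperbola itself, and the unstable manifold is $y_1=0$. In the general model, the global unstable manifold of $\xi\in\Sigma$ in $\Gamma$ is $\Theta(\{\xi\}\times[0,\infty)^M)$. These manifolds form an analytic foliation of $\widehat{\mathcal S}$, and the past limit $\xi$ is an analytic first integral. There is no drift along the equilibrium set at any order. In particular, the escape to infinity through the center direction, considered as a possibility in \cite{LCM}, does not take place.

\section{The generic past}\label{global}

We now show that $\mathcal S$ and $\mathcal B$ account for almost all solutions. We need the following hypothesis.

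\medskip
\noindent{\bf (H)} The exponents lie in an affine hyperplane. That is, there are a vector $e\ne0$ and a number $e_0$ with $\ip e{k_i}=e_0$ for all potential terms.
\medskip

This is automatic if there are at most $d$ exponentials, as in \cite{Guo,LL}. It also holds for the potential $V_1+V_2+\lambda\sqrt{V_1V_2}$ of \cite{Zhang} with $\lambda>0$, whose three exponents are collinear.

\begin{thm}\label{generic}
Under {\rm(H)}, the set $\mathcal E$ is closed in $\Gamma^\circ$ and has measure zero. The exceptional data $(\boldsymbol\phi,\dot{\boldsymbol\phi})$ at $a=1$ also have measure zero for each fixed choice of the amplitudes $V_{0i}$ and of the fluid densities at $a=1$.
\end{thm}

Proof. The set $\mathcal E$ is closed because $\mathcal B$ and $\mathcal S$ are open. To estimate its measure we use conservation of phase volume, as in the classical arguments against capture in celestial mechanics.

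\textbf{First step: exceptional solutions lie in a thin region.} We claim that every exceptional solution satisfies
\be\label{thin}
|\bu|\le R,\qquad|f(\bu)|\le R\,e^{-|\bQ|/R}\qquad\text{for all }\tau\le0,
\ee
for some integer $R$ and some $f$ from a fixed finite list. Each $f$ in the list is a homogeneous polynomial of degree $1$ or $2$ that is not divisible by $[\bu,\bu]$.

Let $W\ne\{0\}$ be the span of those $\bw_i$ that have $r_i^-=0$. There are finitely many possibilities for $W$. Let $W^\perp$ be its orthogonal space with respect to $[\cdot,\cdot]$, so that $\bu_-\in W^\perp$. If $r_i^->0$ then $A_i=O(e^{\kappa s})$. Integrating (\ref{toda}) from $-\infty$ we get
\be\label{split}
\bu(s)=\bu_-+{\bf v}(s)+O(e^{\kappa s}),\qquad{\bf v}(s)\in W .
\ee
Also $|\bQ|=O(1+|s|)$, since $\bu$ is bounded. There are three cases.

(a) \emph{$W$ is degenerate.} Fix ${\bf n}\ne0$ in $W\cap W^\perp$, and let $f=[{\bf n},\bu]$. By (\ref{split}), $f=O(e^{\kappa s})$, which gives (\ref{thin}).

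(b) \emph{$W$ is nondegenerate and is a proper subspace.} Let $\Pi$ be the projection onto $W^\perp$ along $W$, and let $f=[\Pi\bu,\Pi\bu]$. This form has rank between $1$ and $d$, so it is not a multiple of $[\bu,\bu]$. Since $\Pi\bu=\bu_-+O(e^{\kappa s})$ and $[\bu_-,\bu_-]=0$, again $f=O(e^{\kappa s})$.

(c) \emph{$W=\R^{1+d}$.} Now $\bu_-=0$, and (\ref{cone}) gives $|\pi|\le Kp$. Thus $|\Phi'|\le K$ and $|\bQ|=O(1+|\tau|)$. Let $f=e_0p-\ip e\pi$. By (H), the potential terms do not contribute to the derivative of $f$. Using $p^2>A_i$ for the fluids, we obtain
\[
|f'|=|e_0|\sum_{\rm fluids}\frac{\beta_iA_i}{p}\le|e_0|\sum_{\rm fluids}\beta_i\sqrt{c_i}\,e^{\beta_i\tau}.
\]
As $f\to0$ in the past, $f=O(e^{\kappa\tau})$. This proves the claim.

\textbf{Second step: conservation of volume.} Fix the constants $c_i$ in $A_i=c_ie^{2[\bw_i,\bQ]}$, and use $\tau$ as time. Then
\be
\Phi'=\frac\pi p,\qquad\pi'=\frac1p\sum_ik_iA_i,\qquad p=\Big(\ip\pi\pi+\sum_iA_i\Big)^{1/2}.
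\ee
The divergence of the first right hand side with respect to $\Phi$ is $p^{-3}\sum_iA_i\ip{k_i}\pi$. That of the second with respect to $\pi$ is the negative of this. So the evolution preserves $d\Phi\,d\pi$.

Let $E_{f,R}$ be the set of exceptional data at $\tau=0$ whose solutions satisfy (\ref{thin}). It is relatively closed in the open set of data with $p>0$, hence measurable. These solutions exist for all $\tau\le0$. We compute the volume of $E_{f,R}$ at time $\tau$, applying Lemma \ref{sub} for each fixed $\Phi$:
\be
{\rm vol}\,E_{f,R}\le {\rm const}\int_{\R^d}\exp\Big(-\frac{\sqrt{\tau^2+|\Phi|^2}}{4R}\Big)\,d\Phi .
\ee
The constant does not depend on $\tau$, and the integral tends to zero as $\tau\to-\infty$. Hence ${\rm vol}\,E_{f,R}=0$. There are countably many such sets, so the second statement follows.

Finally, let the $c_i$ vary. The correspondence $(c,\Phi,\pi)\mapsto(\Phi,p,(x,\Omega_i))$ is a diffeomorphism of the space of data onto $\R^d\times(0,\infty)\times\Gamma^\circ$. By Fubini's theorem, $\mathcal E$ has measure zero. $\blacksquare$

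Hypothesis (H) cannot simply be dropped. Take two canonical fields and three exponents of length greater than $2$, at angles of $120^\circ$ to each other. Every unit vector $\xi$ has $\ip{k_i}\xi>1$ for some $i$, so $\Sigma$ is empty. There are no bounces either, and thus $\mathcal E=\Gamma^\circ$. This is the familiar case of a closed cosmological billiard \cite{IM}.

Theorem \ref{generic} settles the question of the global stability of $C_-$ raised in \cite{LCM}. The phase space used there corresponds to $0\le\Omega\le1$. Bouncing orbits leave it towards the past, since $\Omega=B/p^2\to\infty$. All other orbits in $\Gamma^\circ$ stay in it, by Proposition \ref{three}. Almost all of those that stay converge to a point of $\Sigma$, and every open arc of $\Sigma$ has an open basin. Consequently, \emph{$C_-$ is the past attractor of almost every non-bouncing solution if and only if $m^2-n^2\ge1$.}

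\section{Analysis at infinity}\label{infinity}

In this section we restrict ourselves to the two-field model, and write $r_-=r_1^-$.

\subsection{Classification of all orbits}

\begin{table}[h]
\caption{Past behavior of the orbits of the two-field model with $y>0$ and $\Omega>0$.}\label{tab}
\begin{center}
\begin{tabular}{l@{\hspace{12pt}}l@{\hspace{12pt}}l@{\hspace{12pt}}l}
\hline\hline
Type&Definition&Requires&Past behavior\\ \hline
$\mathcal S$&$p_->0,\ r_->0$&&tends to a point of $\Sigma$; $a\propto(t-t_*)^{1/3}$\\[2pt]
$\mathcal B$&$p$ reaches $0$&&reaches infinity at finite $\tau$; regular bounce\\[2pt]
$\mathcal E_1$&$p_->0,\ r_-=0$&$\delta<1$&tends to a point of $C_\pm$ with $\lambda^\pm=0$; $y^2\sim[(1-\delta)\tau^2]^{-1}$\\[2pt]
$\mathcal E_2$&$p_-=0,\ r_->0$&$J\ne0$&$|x|\to\infty$, $\dot\phi/\dot\varphi\to\pm1$, $y\to0$, $\Omega\to1$; $a\propto(t-t_*)^{2/(3\gamma)}$\\[2pt]
$\mathcal E_3$&$p_-=r_-=0$&$J=0$&$\delta\ne0$: tends to $O$ or $P$, or is the point $T$\\
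&&&$\delta=0$: the fields act exactly as a cosmological constant\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{thm}\label{class}
For all $m,n>0$ and $0<\gamma<2$, every orbit in $\Gamma^\circ$ is described by exactly one row of table \ref{tab}, where the power laws hold asymptotically as $t\to t_*$. The types $\mathcal S$ and $\mathcal B$ are open and nonempty, and the others have measure zero.

Before its bounce, a solution of type $\mathcal B$ contracts from $a=\infty$. It is asymptotic there to the time reverse of $P$ if $\delta\le\gb$, and of $T$ if $\delta>\gb$. It is causally geodesically complete if and only if $m\ge n$.
\end{thm}

Proof. The statements on $\mathcal S$, on openness and on measure have been proved above. For an exceptional orbit, (\ref{J}) gives
\be\label{Jlim}
J^2=(p_--r_-)^2-\delta p_-^2 .
\ee

\textbf{Type $\mathcal E_1$.} Here $x\to\pi_-/p_-\in C$, and the eigenvalue at the limit is $r_-/p_-=0$. Equation (\ref{Jlim}) gives $\delta\le1$. We have $B=O(e^{\kappa s})$, and
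\be\label{F}
\frac d{ds}\big(r^2-(1-\delta)A\big)=2\beta rB .
\ee
So $r^2-(1-\delta)A=O(e^{\kappa s})$. If $\delta=1$, then $r$ is integrable and $\ln A$ has a finite limit, contrary to $A\to0$. Hence $\delta<1$, and $r>0$ by (\ref{red}). Since $r\to0$ we have $\ln A=o(|s|)$, and therefore $r^2/A\to1-\delta$. It follows that $d(A^{-1/2})/ds=-rA^{-1/2}\to-\sqrt{1-\delta}$, that is, $A\sim[(1-\delta)s^2]^{-1}$. The stated rate follows from $y^2=A/p^2$ and $\tau\sim p_-s$.

\textbf{Type $\mathcal E_2$.} Now $|J|=r_->0$. The vector $\pi_-$ is null and nonzero, so $|x|=|\pi|/p\to\infty$ and $\dot\phi/\dot\varphi\to\pm1$. We have $A=O(e^{\kappa s})$ and $d(p^2-B)/ds=2pA$, so $p^2-B=O(e^{\kappa s})$. On the other hand, $\ln B=o(|s|)$ because $p\to0$. Thus $\Omega\to1$ and $y\to0$. The power law follows from $d(a^3)/dt\sim\sqrt B\propto a^{3\beta}$.

\textbf{Type $\mathcal E_3$.} Now $J=0$. If $\delta=0$, this means $\dot\phi+\dot\varphi=0$. Then $V$ is constant and the kinetic energy vanishes.

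If $\delta\ne0$, the conditions $J=\ip k{\pi_-}=0$ force $\pi_-=0$. Therefore
\[
x=\mu k,\qquad\mu=\frac{\int_{-\infty}^sA\,ds}{\int_{-\infty}^s(A+\beta B)\,ds}\in(0,1).
\]
Suppose first that $\delta\le\gb$. By (\ref{G}), $G>0$, so $A/B$ is bounded in the past. Then $dG/dp\ge\kappa$ and $G\ge\kappa p$ there, so $A/B\to0$. Hence $\mu\to0$ and the orbit tends to $O$.

Suppose now that $\delta>\gb$. By (\ref{Z}), $Z$ is nondecreasing. If its past limit is positive, the argument of Proposition \ref{future} shows that the orbit tends to $T$ in both time directions. Then $Z$ is constant, $X\equiv\gb$, and the orbit is $T$.

Otherwise the $\alpha$-limit set lies in $\{y\Omega=0,\ x=\mu k,\ 0\le\mu\le1\}$. On $\Omega=0$ one has $\mu'=y^2(1-\mu)$ with $y^2=1-\delta\mu^2$. So a point there with $y>0$ leaves $\mu\ge0$ in the past, unless it is $P$. The $\alpha$-limit set is invariant and connected. Hence either it is $P$, or $y\to0$.

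In the latter case $\mu'=-\beta\mu(1-\delta\mu^2)+o(1)$, so $\mu$ tends to $0$ or to $\delta^{-1/2}$. The second limit would require $\delta\ge1$. It would give $X\to\sqrt\delta>\gb$, and so $B/A=O(e^{\kappa\tau})$ by (\ref{G}). But then
\[
(\ln A)'=\frac{2r}p\le\frac{2\beta\int_{-\infty}^sB\,ds}{\int_{-\infty}^sA\,ds}=O(e^{\kappa\tau}),
\]
which contradicts $A\to0$. Thus the orbit tends to $O$.

\textbf{Type $\mathcal B$.} Equations (\ref{toda}) are invariant under $(s,\bu)\mapsto(-s,-\bu)$. Proposition \ref{future} therefore applies on both sides of the bounce. On either side, as $\tau\to\infty$, we have $(\ln|H|)'=S-1\to-\min(\delta,\gb)$, and $|dt|=d\tau/(3|H|)$. The range of $t$ is thus $\R$ for $\delta>0$, and a bounded interval for $\delta<0$. For $\delta=0$ the quantity $p-r$ is constant, so $(\ln V)'=-2(p-r)/p$ is integrable. Then $H^2=V/(3y^2)$ has a positive limit, and the range of $t$ is again $\R$. Since $a$ is bounded below, causal geodesics are complete exactly when $t$ ranges over $\R$. $\blacksquare$

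\subsection{The directions at infinity}

Near a bounce, $(x,y)=(\pi,\sqrt A)/p$ goes to infinity in the direction of the value of $(\pi,\sqrt A)$ at the bounce. The only restriction on that value is $\ip\pi\pi+A=-B<0$. The rescaling $(\bu,A_i,s)\mapsto(c\bu,c^2A_i,s/c)$ does not change the orbit in $\Gamma$. Hence \emph{each direction in the open cone $x_\phi^2-x_\varphi^2+y^2<0$, $y>0$, is reached by exactly one bouncing orbit.}

This changes the interpretation of the sources at infinity reported in \cite{LCM}, which have $\dot\phi/\dot\varphi\to-m/n$ and $\dot\phi^2/V\to2m^2/(n^2-m^2)$. The momentum $\pi$ is bounded along the past of every orbit, so the first limit forces the constant $J$ to vanish. At a bounce with $J=0$, the Friedmann equation gives
\be
\dot\phi^2=\frac{2m^2}{n^2-m^2}\,(V+\rho_2),
\ee
so the second limit also requires the fluid to be absent. These rates therefore describe a special bounce without matter. They do not describe an open set of solutions.

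\subsection{The surface between bounces and big bangs}

By Proposition \ref{three}, all points with $\Omega\ge1$ bounce. For $\delta\le1$ the remaining points are sorted by a single inequality. This range contains every model in which $P$ is accelerating.

\begin{prop}\label{graph}
Let $\delta\le1$. There is a continuous function $\Lambda(y,\Omega)$, defined for $y>0$ and $0<\Omega<1$, such that a point of $\Gamma^\circ$ with $\Omega<1$ belongs to $\mathcal S$, $\mathcal E$ or $\mathcal B$ according as
\be
1-mx_\phi-nx_\varphi>\Lambda,\qquad=\Lambda,\qquad\text{or}\qquad<\Lambda .
\ee
The function $\Lambda$ is convex and nondecreasing in $(\ln y,\ln\Omega)$, and
\be\label{bounds}
\sqrt{1-\delta}\;y\le\Lambda\le\max(1,1-\delta)+\frac{y^2}{1-\Omega}.
\ee
\end{prop}

Proof. Normalize $p_0=1$, so that $r_0=1-X$, $A_0=y^2$ and $B_0=\Omega$. We study (\ref{red}) for arbitrary data $(\ln y^2,\ln\Omega,-r_0)\in\R^3$, ignoring the restriction $J^2\ge0$.

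\textbf{First step: convexity.} Put $\sigma=-s$ and $\eta=(\ln(A/A_0),\ln(B/B_0))^T$. Then (\ref{red}) is equivalent to
\be\label{volterra}
\eta(\sigma)=-2\sigma\begin{pmatrix}r_0\\ \beta\end{pmatrix}
+2\int_0^\sigma(\sigma-\tilde\sigma)\begin{pmatrix}1-\delta&\beta\\ \beta&\beta^2\end{pmatrix}
\begin{pmatrix}y^2e^{\eta_1(\tilde\sigma)}\\ \Omega\,e^{\eta_2(\tilde\sigma)}\end{pmatrix}d\tilde\sigma .
\ee
The matrix has nonnegative entries. Hence the Picard iterates that start from the first term form an increasing sequence. By induction, each component of each iterate is a continuous, convex and nondecreasing function of the data.

Let $\mathcal N$ be the set of data for which all iterates are $\le0$ for all $\sigma\ge0$. It is closed and convex, and data in $\mathcal N$ remain in it when they are decreased. On $\mathcal N$ the iterates converge monotonically to the solution. Conversely, a solution bounds all the iterates from above. So $\mathcal N$ consists of the data whose solution exists for all $\sigma\ge0$ with $\eta\le0$. The components of $\eta$ are strictly convex in $\sigma$, so this is the same as $p,r>0$ for all $\sigma\ge0$. By (\ref{limits}), a point of $\Gamma^\circ$ has data in $\mathcal N$ exactly when it does not bounce.

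\textbf{Second step: the bounds.} On $\mathcal N$ the function $A$ is monotone and integrable, so it tends to zero in the past. Then (\ref{F}) gives $r_0\ge\sqrt{1-\delta}\,y$.

Next suppose that $\varrho:=r_0-\max(1,1-\delta)$ exceeds $y^2/(1-\Omega)$. Follow the solution backwards while $p>0$. Since $dr/ds\le\max(1,1-\delta)\,dp/ds$, we have $r\ge\varrho$, and so $\int A\,d\sigma\le y^2/(2\varrho)$. Using $p\le1$ we get
\[
p^2-B=1-\Omega-2\int pA\,d\sigma\ge1-\Omega-y^2/\varrho>0 .
\]
Thus $p$ never vanishes, and the data lie in $\mathcal N$. We may now define $\Lambda(y,\Omega)$ as the least $r_0$ for which the data lie in $\mathcal N$. It satisfies (\ref{bounds}), and it is convex and nondecreasing in the logarithmic variables. Being finite and convex, it is continuous.

\textbf{Third step: the case of equality.} Let $r_0>\Lambda$, and mark with a tilde the solution with the same $y$ and $\Omega$ and with $\tilde r_0=\Lambda$. Monotonicity and (\ref{volterra}) give $B\le\tilde B$ and $A\le\tilde Ae^{-2(r_0-\Lambda)\sigma}$. Integrating (\ref{red}), we find $p_->\tilde p_-\ge0$ and $r_->\tilde r_-\ge0$. The orbit is in $\mathcal S$.

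Conversely, suppose that $p_-,r_->2\epsilon>0$. Start from an instant $\sigma_1$ and move to the past. As long as $p,r\ge\epsilon$, we have $\int A\,d\sigma\le A(\sigma_1)/(2\epsilon)$ and $\int\beta B\,d\sigma\le B(\sigma_1)/(2\epsilon)$. For large $\sigma_1$ these bounds are too small to let $p$ or $r$ fall to $\epsilon$. The same holds for all nearby data. So the data are interior to $\mathcal N$, and $r_0>\Lambda$. $\blacksquare$

\section{Concluding Remarks}\label{conclusions}

We have determined the past dynamics of quintom cosmologies with exponential potentials and matter. The normal form at the massless scalar field sources is exact, and it is valid on their entire basin. Under hypothesis (H), this basin and the set of bouncing solutions are open, and their union is dense and of full measure. The big bang and the bounce are thus the only generic beginnings, and each is stable within the class of models considered.

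For the two-field model, table \ref{tab} lists every possibility. The unbounded orbits seen numerically in \cite{LL} are explained by bounces. The other unbounded orbits have measure zero; among them are the matter dominated big bangs of type $\mathcal E_2$, along which the two kinetic energies cancel.

Some questions remain. We have no closed formula for $\Lambda$. For $\delta>1$ we know the asymptotics of the exceptional orbits and that they have measure zero, but not the shape of the set they form. Our global arguments rest on the monotonicity of $p$, which fails for positive spatial curvature and for negative potential terms. Inhomogeneous perturbations have not been considered.

\appendix

\section{Sublevel sets of polynomials on a quadric}

\begin{lem}\label{sub}
Let $d\ge2$. Let $f(p,\pi)$ be a homogeneous polynomial of degree $l\in\{1,2\}$ that is not divisible by $[\bu,\bu]$. For $R,\epsilon>0$ and $\mathcal A\in\R$, consider the set of $\pi\in\R^d$ for which some $p$ satisfies
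\[
|\bu|\le R,\qquad[\bu,\bu]=\mathcal A,\qquad|f(\bu)|\le\epsilon .
\]
Its measure is at most a constant times $\epsilon^{1/(2l)}$, and the constant does not depend on $\mathcal A$ or $\epsilon$.
\end{lem}

Proof. The product $f(p,\pi)f(-p,\pi)$ is even in $p$. Substituting $p^2=\ip\pi\pi+\mathcal A$ turns it into a polynomial $F_{\mathcal A}(\pi)$ of degree at most $2l$, whose part of degree $2l$ is $F_0$.

Suppose that $F_0$ vanished identically. Then $[\bu,\bu]$ would divide the product. This quadratic form has rank $d+1\ge3$, so it is irreducible, and it is even in $p$. It would therefore divide $f$, contrary to the hypothesis. Hence there is a unit vector $b$ with $F_0(b)\ne0$.

On the set in question, $|F_{\mathcal A}|\le C_R\,\epsilon$, where $C_R=\max_{|\bu|\le R}|f|$. On each line parallel to $b$, $F_{\mathcal A}$ is a polynomial in one variable, of degree $2l$ and with leading coefficient $F_0(b)$. So each point of the set on that line is within a distance $(C_R\,\epsilon/|F_0(b)|)^{1/(2l)}$ of the real part of one of its $2l$ roots. Integration over the lines that meet the ball $|\pi|\le R$ completes the proof. $\blacksquare$

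\end{document}
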